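\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}

\title{\sc The $q$-wild fundamental group from a normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{{\mathbf C}}
\def\Z{{\mathbf Z}}
\def\Eq{{\mathbf{E}_{q}}}
\def\EE{{\mathcal{E}_{1}^{(0)}}}
\def\RR{{\mathcal{R}}}
\def\M{{\mathcal{M}}}
\def\B{{\mathcal{B}}}
\def\St{\mathfrak{St}}
\def\st{\mathfrak{st}}
\def\Der{{\dot{\Delta}}}
\def\ov{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\Pr{\noindent\textsl{Proof. - }}
\def\eop{\hfill $\Box$\medskip}

\begin{document}

\maketitle

\bigskip \hrule \bigskip

\begin{abstract}
{\small
We give a short proof of the theorem of Ramis and Sauloy on irregular $q$-difference modules with integral slopes: the Stokes operators are galoisian, and their residues, the $q$-alien derivations, provide complete analytic invariants and free generators of the Stokes Lie algebra. The proof rests on a variant of the Birkhoff--Guenther normal form which is respected both by morphisms and by tensor products.}
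\end{abstract}

\bigskip \hrule

\section{Introduction}

This paper is concerned with the local Galois group of analytic linear $q$-difference equations with integral slopes. That group is a semi-direct product $\St \rtimes G_p$. The factor $G_p$ comes from the formal classification and is elementary. The problem is to describe the prounipotent Stokes group $\St$, or its Lie algebra $\st$.

The differential case suggests the form of the answer. There, one sums a formal solution in two directions and compares the sums. The logarithm of the comparison breaks up into alien derivations, and these are subject to no relation. For $q$-differences the directions are the points of the elliptic curve $\Eq = \C^*/q^{\Z}$, the sums vary meromorphically with the direction, and one takes residues.

Ramis and Sauloy carried this out in three papers. In \cite{RS1} they proved that the Stokes operators are galoisian and that their residues belong to $\st$. They also computed the residues for one level and announced free generation. Density was proved in \cite{RS2}. The final freeness theorem is in \cite{RS3}; it uses the classification of \cite{RSZ} and a $q$-Gevrey d\'evissage of non abelian cohomology sets. The later work \cite{Sa20} on rational slopes builds on it. We prove the whole statement, for every $|q|>1$ and with no semisimplicity assumption:
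\begin{enumerate}
\item The Stokes operators lie in the Stokes group. The $q$-alien derivations are Lie-like $\otimes$-endomorphisms of the fiber functor, and lie in $\st$ (theorem \ref{thm:galois}).
\item They are complete analytic invariants within a formal class. A suitable family of their homogeneous components generates $\st$ freely, in the sense of \cite{RS3} (theorem \ref{thm:free}).
\item For one level, they are given by a $q$-Borel transform (theorem \ref{thm:onelevel}).
\end{enumerate}

The simplification comes from determining the Galois group \emph{before} summing anything. The normal form of Birkhoff and Guenther \cite{BG,RSZ} confines the exponents of $z$ in each off-diagonal block to an interval. It is stable under tensor product. To control morphisms, however, one usually moves the eigenvalues into a fundamental annulus, and this destroys that stability (see \cite[\S 2.2]{RS2}). We leave the eigenvalues alone and \emph{let the interval depend on them}. Then tensor products of normal forms are normal, and morphisms between normal forms are block diagonal. So the coefficients of the logarithm of the normal form are elements of $\st$. As they can be prescribed at will, they generate it freely. The alien derivations are obtained from them by a triangular substitution, whose invertibility is a Vandermonde argument. No sheaf cohomology, index theorem or $q$-Gevrey interpolation is needed.

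We have not found this use of a normal form in the literature. The rest has clear sources. The summation process is that of \cite{Sa04b}, and the use of its uniqueness to get galoisian operators is the idea of \cite{RS1}. Chevalley's criterion is used for density in \cite{RS2}. The formulation of freeness, with $\delta$ generators for each weight of level $\delta$, is that of \cite{RS3}. Theorem \ref{thm:model} is similar in spirit to Deligne's description of real mixed Hodge structures by one unconstrained operator on a bigraded space \cite{De}.

Two statements of \cite{RS1} need an adjustment to be true without a genericity assumption. One direction is made exceptional by the basepoint (section \ref{sec:alien}). Also, the completeness of the $q$-Borel invariants depends on the non vanishing of certain theta coefficients, a difficulty pointed out in \cite{Sa20,SZ} (section \ref{sec:onelevel}).

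\section{Prerequisites and normal forms}

\subsection{General facts}

\paragraph{Notations.}
Let $|q|>1$, $K = \C(\{z\})$ and $\sigma f(z) = f(qz)$. The class of $c \in \C^*$ in $\Eq$ is $\ov c$, and $\Eq$ is written multiplicatively. A basepoint $a \in \C^*$ is fixed throughout. A module is given by a finite dimensional complex space $V$ and a matrix $A \in GL(V \otimes K)$. A morphism $A \to A'$ is an $F \in \Hom(V,V') \otimes K$ with $(\sigma F) A = A' F$. The tensor product is that of matrices.

\paragraph{Standard forms.}
Let $V = \bigoplus_{\mu \in \Z} V_\mu$ be graded and let $C \in GL(V)$ preserve the grading. The associated \emph{pure} matrix $A_0$ acts on $V_\mu$ by $z^\mu C$. We write $V_{\mu,\beta}$ for the generalized $\beta$-eigenspace of $C$ in $V_\mu$, and $N$ for the logarithm of the unipotent part of $C$. Grouping the $\beta$ by classes modulo $q^{\Z}$ gives a grading of $V$ by $\Z \times \Eq$.

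A matrix with values in $\Hom(V,V')$ has \emph{level} $\delta$ if it sends each $V_\mu$ to $V'_{\mu-\delta}$. The level $\delta$ part of any $F$ is written $F_\delta$. A \emph{standard form} is a matrix
$$
A = A_0 E, \qquad E = 1 + E_1 + E_2 + \cdots \in \End(V) \otimes K.
$$

We use the following two facts from the theory of the slope filtration \cite{Sa04a} and of fuchsian modules \cite{Sa03}, together with tannakian duality \cite{DM}.
\begin{itemize}
\item Every object of the category $\EE$ of modules with integral slopes is isomorphic to a standard form. This category is tannakian, with fiber functor $\omega(A) = V$, $\omega(F) = F_0(a)$.
\item The group $G = \mathrm{Aut}^\otimes(\omega)$ is $\St \rtimes G_p$, where $\St$ is the subgroup acting trivially on pure modules. Elements of $\St$ act by matrices $1 + (\text{positive levels})$. The group $G_p = \Hom_{gr}(\Z \times \Eq,\C^*) \times \C$ acts on $V$ through the grading and the $\exp(tN)$.
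\end{itemize}

A family $D(A)$ of endomorphisms of the $\omega(A)$ is \emph{natural} if it commutes with all $\omega(F)$. It is \emph{multiplicative} if $D(A \otimes A') = D(A) \otimes D(A')$, and \emph{Lie-like} if $D(A \otimes A') = D(A) \otimes 1 + 1 \otimes D(A')$. The algebra $\st$ consists of the natural Lie-like families which vanish on pure modules. We write $G(A)$, $G_p(A)$, $\St(A)$, $\st(A)$ for the images in $\End(V)$.

\paragraph{Types.}
For two standard forms $A$, $A'$, put
$$
TF = {A'_0}^{-1} (\sigma F) A_0, \qquad \Lambda F = C' F C^{-1}, \qquad \nu F = N'F - FN.
$$
The operator $T$ respects products, and equals $z^\delta \Lambda^{-1} \sigma$ on level $\delta$. A matrix $F$ is a morphism $A \to A'$ if and only if
\begin{equation}\label{eq:mor}
(TF)\, E = E' F .
\end{equation}

We call \emph{blocks} the spaces $\Hom(V_{\mu,\beta},V'_{\mu-\delta,\alpha})$. For $f$ in this block, the monomial $f z^d$ is said to have \emph{type}
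$$
(\delta,\lambda), \qquad \text{where } \lambda = q^d \beta/\alpha \in \C^* .
$$
A sum of monomials of one type is a Laurent polynomial, since each block allows at most one exponent. Under composition and tensor product, the $\delta$ are added and the $\lambda$ are multiplied. The identity and $N$ have type $(0,1)$. Moreover,
\begin{equation}\label{eq:type}
\Lambda^{-1}\sigma = \lambda\, e^{-\nu} \quad \text{on matrices of type } (\delta,\lambda).
\end{equation}

A linear map $V \to V'$ has \emph{degree} $(\delta,\gamma) \in \Z \times \Eq$ if it involves only blocks of level $\delta$ with $\ov{\beta/\alpha} = \gamma$. On such a block, each $\lambda$ of class $\gamma$ corresponds to exactly one exponent $d$. Hence:
\begin{equation}\label{eq:eval}
F \mapsto F(a) \text{ is a bijection from type } (\delta,\lambda) \text{ onto degree } (\delta,\ov\lambda).
\end{equation}

\subsection{A normal form adapted to the eigenvalues}

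\begin{lemma}\label{lem:shift}
(i) Let $F$ have level $\delta$ and coefficients in $K$. If $\delta \neq 0$, then $TF = F$ only for $F=0$. If $\delta = 0$, then $TF=F$ if and only if $F$ has type $(0,1)$ and $N'F = FN$.

(ii) Let $H$ be a block of level $\delta \geq 1$, let $d_0 \in \Z$, and let $W = \bigoplus_{d_0 \leq d < d_0+\delta} H z^d$. Then $H \otimes K = W \oplus (T-1)(H \otimes K)$.
\end{lemma}
\Pr
(i) The operator $T$ adds $\delta$ to the order in $z$. For $\delta = 0$, apply (\ref{eq:type}) term by term.

(ii) For $k \in \Z$ and $h \in H$,
$$
T^k(h z^d) = q^{kd + \delta k(k-1)/2} \, z^{d+k\delta} \Lambda^{-k} h .
$$
So every formal Laurent series is uniquely $u = \sum_k T^k w_k$, with $w_k \in W$ and $w_k=0$ for $k \ll 0$. It converges if and only if $\|w_k\| = O(R^k |q|^{-\delta k^2/2})$ for some $R>0$, as $k \to +\infty$. In these coordinates $T$ is the shift.

The map $u \mapsto \sum_k w_k$ is therefore a projection of $H \otimes K$ onto $W$, and it kills the image of $T-1$. Conversely, suppose $\sum_k w_k = 0$. The tails $v_k = \sum_{j>k} w_j$ vanish for $k \ll 0$ and satisfy the same estimate as the $w_k$, and $u = (T-1) \sum_k T^k v_k$.
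\eop

Now introduce the index set
$$
I = \{ (\delta,\lambda) \in \Z \times \C^* \; : \; \delta \geq 1, \ \ 1 \leq |\lambda| < |q|^\delta \},
$$
and let $\mathcal W \subset \Hom(V,V')[z,z^{-1}]$ be the span of the monomials with type in $I$. Two properties of $I$ will be used.
\begin{itemize}
\item On each block of level $\delta \geq 1$, it allows exactly $\delta$ consecutive exponents. So lemma \ref{lem:shift}(ii) applies to $\mathcal W$.
\item It is stable under the law $(\delta+\delta',\lambda\lambda')$. So for $V=V'$ the space $\mathcal W$ is a nilpotent algebra, and $\exp : \mathcal W \to 1 + \mathcal W$ is bijective.
\end{itemize}
We call \emph{normal form} a matrix $A = A_0 \exp X$ with $X \in \mathcal W$.

\begin{prop}\label{prop:normal}
(i) Every standard form is isomorphic to a normal form with the same $A_0$, by a matrix $1 + (\text{positive levels})$.

(ii) The tensor product of two normal forms is normal, with $X \otimes 1 + 1 \otimes X'$ in the role of $X$.

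(iii) The morphisms between two normal forms are the matrices $F$ of type $(0,1)$ such that $N'F = FN$ and $X'F = FX$.
\end{prop}
\Pr
(i) Let $f$ have level $\delta \geq 1$. The gauge transformation $F = 1+f$ replaces $E$ by $(TF) E F^{-1}$. This leaves the levels below $\delta$ unchanged and adds $(T-1)f$ to $E_\delta$. By lemma \ref{lem:shift}(ii), we can bring $E_1, E_2, \dots$ successively into $\mathcal W$.

(ii) Tensoring with the identity preserves types.

(iii) Let $F$ satisfy (\ref{eq:mor}). Its lowest non zero part is fixed by $T$. By lemma \ref{lem:shift}(i), $F$ has no negative level, and $F_0$ has type $(0,1)$ and intertwines $N$ and $N'$. Let $\delta \geq 1$ and suppose $F_1 = \dots = F_{\delta-1} = 0$. The level $\delta$ part of (\ref{eq:mor}) reads
$$
(T-1) F_\delta = E'_\delta F_0 - F_0 E_\delta .
$$
The right hand side lies in $\mathcal W$, because $F_0$ has type $(0,1)$. By lemma \ref{lem:shift} both sides vanish, and then $F_\delta = 0$. Hence $F=F_0$. For such an $F$, equation (\ref{eq:mor}) says $FE = E'F$, that is $FX = X'F$. The converse is clear.
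\eop

We identify $\EE$ with its full tensor subcategory of normal forms.

\subsection{The Stokes Lie algebra}

Let $\RR$ be the category of triples $(V,N,(Y_i)_{i \in I})$, where
\begin{itemize}
\item $V$ is a finite dimensional space graded by $\Z \times \Eq$;
\item $N$ is a nilpotent endomorphism preserving the grading;
\item $Y_{\delta,\lambda}$ is an \emph{arbitrary} endomorphism of degree $(\delta,\ov\lambda)$.
\end{itemize}
Morphisms are the graded maps commuting with all the operators. On tensor products, the operators act by the Leibniz rule.

Let $(D_i)_{i \in I}$ be a family in $\st$, with $D_{\delta,\lambda}$ of degree $(\delta,\ov\lambda)$. We say that it \emph{generates $\st$ freely} if the tensor functor
$$
A \mapsto (V,N,(D_i(A))), \qquad \EE \to \RR,
$$
is an equivalence. Thus $\RR$ is the category of representations of the wild fundamental group of \cite{RS3}.

For a normal form $A$, let $X_{\delta,\lambda}(A)$ be the value at $a$ of the part of $X$ of type $(\delta,\lambda)$.

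\begin{thm}\label{thm:model}
The $X_i$, $i \in I$, belong to $\st$ and generate it freely.
\end{thm}
\Pr
They are Lie-like by proposition \ref{prop:normal}(ii), natural by (iii), and zero on pure matrices. The functor is fully faithful by (iii) and (\ref{eq:eval}). Any graded pair $(V,N)$ comes from some $A_0$, by choosing representatives in $\C^*$ of the classes in $\Eq$. Then, by (\ref{eq:eval}), any family $(Y_i)$ comes from a unique $X \in \mathcal W$.
\eop

The next proposition justifies the terminology.

\begin{prop}\label{prop:lie}
Suppose $(D_i)$ generates $\st$ freely. Then the $(\ad N)^k D_i$, for $k \geq 0$ and $i \in I$, form a free generating set of a Lie subalgebra $\mathfrak l \subset \st$. This subalgebra maps onto $\st(A)$ for every $A$, so $\st = \varprojlim \st(A)$ is a completion of $\mathfrak l$.
\end{prop}
\Pr
By Lazard elimination \cite[II, \S 2.9]{Bou}, a non zero Lie polynomial in the $(\ad N)^k D_i$ is non zero as a non commutative polynomial in $N$ and finitely many $D_i$. Take the free associative algebra on these letters, modulo sufficiently long words. With left multiplications, it is an object of $\RR$ on which the polynomial acts non trivially. So there is no relation.

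Let $\mathfrak h \subset \st(A)$ be the image of $\mathfrak l$. It is normalized by $G_p(A)$, so $H = \exp(\mathfrak h)\, G_p(A)$ is an algebraic subgroup of $G(A)$. By Chevalley's theorem \cite[5.1]{Bor}, $H$ is the stabilizer of a line in a representation of $G(A)$, that is, in some $\omega(B)$. This line is graded, and stable under $N$ and the $D_i(B)$. It is thus a subobject in $\RR$, so it comes from a submodule of $B$ and is stable under $G$. Hence $H = G(A)$, and $\mathfrak h = \st(A)$.
\eop

\section{Stokes operators and their residues}

\subsection{The Stokes operators are galoisian}

\paragraph{Summation.}
The function $\theta(z) = \sum_{n \in \Z} q^{-n(n+1)/2} z^n$ satisfies $\sigma\theta = z\theta$. Its zeroes are simple and form the set $-q^{\Z}$. Put $\theta_c(z) = \theta(z/c)$.

Let $A$ be a standard form with Laurent polynomial entries. Let $\Sigma_A \subset \Eq$ be the finite set of the $\ov c$ such that $\ov c^{\,\delta} = \ov{\alpha/\beta}$ for some non zero block of $\End(V)$ of level $\delta \geq 1$.

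\begin{prop}[{\cite{Sa04b}}]\label{prop:sum}
For $\ov c \notin \Sigma_A$, the equation $TS = ES$ has a unique solution of the form
$$
S_c(A) = 1 + \sum_{\delta \geq 1} \theta_c^{-\delta} G_\delta, \qquad G_\delta \text{ of level } \delta \text{ and holomorphic on } \C^* .
$$
The map $S(A) : \ov c \mapsto S_c(A)(a)$ is meromorphic on $\Eq$, with poles in $\Sigma_A \cup \{\ov{-a}\}$.
\end{prop}
\Pr
With $G_0 = 1$, the equation is equivalent to the recursion
\begin{equation}\label{eq:rec}
(c^\delta \Lambda^{-1} \sigma - 1)\, G_\delta = \sum_{k=1}^{\delta} \theta_c^k E_k G_{\delta-k} .
\end{equation}
On the coefficient of $z^n$, the left hand side acts by $c^\delta q^n \Lambda^{-1} - 1$. For $\ov c \notin \Sigma_A$ these operators are invertible. Their inverses tend to $0$ as $n \to +\infty$ and to $-1$ as $n \to -\infty$, so they are bounded. This gives a unique solution holomorphic on $\C^*$.

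When $c$ ranges over a small disc around any point of $\C^*$, all but finitely many of the inverses are holomorphic and uniformly bounded, and the others are rational in $c$. By induction, $G_\delta$ multiplied by a suitable non zero polynomial in $c$ is holomorphic in $(z,c)$. Finally, the required form of the solution only depends on $\ov c$, hence so does $S_c(A)$.
\eop

The \emph{Stokes operators} of $A$ are the matrices
$$
S_{c_0}(A)(a)^{-1} S_c(A)(a), \qquad \ov{c_0},\ov c \notin \Sigma_A \cup \{\ov{-a}\}.
$$
They do not change when $A$ is put in normal form. Indeed, let $\Phi : A' \to A$ be the isomorphism from the normal form given by proposition \ref{prop:normal}(i). The relation $\sigma\Phi = A \Phi A'^{-1}$ continues $\Phi$ holomorphically to $\C^*$, and uniqueness gives $S_c(A) = \Phi S_c(A')$. So we return to normal forms.

\paragraph{The Galois property.}
We regard $S(A)$ as a single matrix over the field $\M(\Eq)$. Fix any $c_0 \in \C^*$, and put
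$$
P(A) = \exp\bigl(\text{constant term of } \log S(A) \text{ at } c = c_0\bigr), \qquad LS(A) = \log \bigl(P(A)^{-1} S(A)\bigr).
$$
If $\ov{c_0} \notin \Sigma_A \cup \{\ov{-a}\}$, then $P(A) = S_{c_0}(A)(a)$, and $LS(A)$ is the logarithm of the Stokes operators, as in \cite{RS1}. The use of a constant term makes the definition valid on the whole category.

\begin{thm}\label{thm:galois}
(i) The Stokes operators of $A$ belong to $\St(A)$.

(ii) For every $\C$-linear form $\ell$ on $\M(\Eq)$, for instance a residue, the family $A \mapsto \ell(LS(A))$ belongs to $\st$. So do its components of each degree.
\end{thm}
\Pr
For $\ov c$ outside a finite set, uniqueness in proposition \ref{prop:sum} gives
$$
S_c(A \oplus A') = S_c(A) \oplus S_c(A'), \qquad S_c(A \otimes A') = S_c(A) \otimes S_c(A').
$$
By proposition \ref{prop:normal}(iii), an automorphism $g$ of a normal form has level $0$, is fixed by $T$ and commutes with $E$. So $g S_c g^{-1} = S_c$, again by uniqueness. For a morphism $F : A \to A'$, apply this to the automorphism $\left(\begin{smallmatrix} 1 & 0 \\ F & 1 \end{smallmatrix}\right)$ of $A \oplus A'$. We get $F S_c(A) = S_c(A') F$.

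Thus $S$ is natural and multiplicative over $\M(\Eq)$, and it equals $1$ on pure matrices. Therefore $\log S$ is natural and Lie-like. These conditions are $\C$-linear, so $\ell(\log S) \in \st$ for every $\ell$. Taking for $\ell$ the constant term at $c_0$ gives $P \in \St$. As $c_0$ is arbitrary, (i) follows.

Now $P^{-1}S$ is also natural, multiplicative and trivial on pure matrices, so the same argument gives (ii). The components belong to $\st$ because morphisms and tensor products respect the gradings.
\eop

\subsection{The alien derivations}\label{sec:alien}

For $\delta \geq 1$ and $\xi \in \C^*$, the \emph{$q$-alien derivation} of level $\delta$ at $\xi$ is
$$
\Der^{(\delta)}_\xi = \Res_{c=\xi} \; h(c)\, LS_\delta(c)\, \frac{dc}{c}, \qquad
h(c) = \begin{cases} 1 & \text{if } \ov\xi \neq \ov{-a}, \\ \theta(a/c)^\delta & \text{if } \ov\xi = \ov{-a}. \end{cases}
$$
It belongs to $\st$ by theorem \ref{thm:galois}. So does its component of degree $(\delta,\ov\xi^{\,-\delta})$, which we denote by $D_{\delta,\xi}$.

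The factor $h$ removes the pole caused by the basepoint: $\theta(a/c)^\delta LS_\delta(A)$ is holomorphic off $\Sigma_A$. Hence $\Der^{(\delta)}_\xi(A) = 0$ whenever $\ov\xi \notin \Sigma_A$. If $\ov{-a} \notin \Sigma_A$, the non zero derivations of $A$ are therefore ordinary residues, those of \cite{RS1}. Without that assumption, some correction is unavoidable. For a non split module of rank two, with slopes $0,1$ and $\alpha/\beta = -a$, the elliptic function $LS$ has a single pole, so all its ordinary residues vanish.

Write $\theta^\delta = \sum_n t_n z^n$. The functional equation gives $t_{n-\delta} = q^n t_n$. Since $\theta \neq 0$, \emph{among any $\delta$ consecutive $t_n$ one is non zero}. Put
$$
g(c) = h(c)\, \theta(a/c)^{-\delta}, \qquad L = \xi\, e^{\nu/\delta}, \qquad \text{where } \nu = \ad N .
$$
The function $g$ is holomorphic and non zero at $\xi$. As $\nu$ is nilpotent, $g(L)$ is defined by Taylor's formula, and it is invertible.

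\begin{lemma}\label{lem:res}
Let $u$ be a Laurent polynomial of level $\delta \geq 1$, and let $u_\lambda$ be its part of type $(\delta,\lambda)$. Let $\Gamma_c$ be the solution, holomorphic on $\C^*$, of $(c^\delta \Lambda^{-1}\sigma - 1) \Gamma_c = \theta_c^\delta u$. Then
$$
\rho_\xi(u) := \Res_{c=\xi} \; g(c)\, \Gamma_c(a) \frac{dc}{c}
= \frac{1}{\delta}\, g(L) \sum_{m \in \Z} t_{-m}\, (L/a)^m \, u_{q^m \xi^{-\delta}}(a).
$$
\end{lemma}
\Pr
We may suppose $u = u_\lambda$. In $\theta_c^\delta u = \sum_m t_{-m} (c/z)^m u$, the term of index $m$ has type $(\delta,q^{-m}\lambda)$. By (\ref{eq:type}),
$$
\Gamma_c(a) = \sum_m t_{-m} (c/a)^m \, \bigl(c^\delta q^{-m} \lambda\, e^{-\nu} - 1\bigr)^{-1} u(a).
$$
A term can have a pole at $\xi$ only if $\lambda = q^m \xi^{-\delta}$. In that case put $c = \xi e^s$, and use the formula
$$
\Res_{s=0} \; \varphi(\xi e^s) \, (e^{\delta s - \nu} - 1)^{-1} ds = \varphi(L)/\delta ,
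$$
valid for $\varphi$ holomorphic at $\xi$. (For a small scalar $\nu$, this is Cauchy's formula on a fixed small circle; expand it in powers of $\nu$.)
\eop

\paragraph{Choice of the generators.}
Fix $\delta \geq 1$ and $\gamma \in \Eq$. Let $\lambda_0$ be the representative of $\gamma$ with $1 \leq |\lambda_0| < |q|$. The indices in $I$ of degree $(\delta,\gamma)$ are the $(\delta,q^j\lambda_0)$ for $0 \leq j < \delta$.

The $\delta^2$ directions such that $\ov\xi^{\,-\delta} = \gamma$ are represented by the solutions of $\xi^\delta = q^k/\lambda_0$ for $0 \leq k < \delta$. To each of these $\xi$, attach the row
\begin{equation}\label{eq:rows}
\bigl( t_{-j-k} \, (\xi/a)^j \bigr)_{0 \leq j < \delta} .
\end{equation}
\emph{These rows have rank $\delta$.} Indeed, let $(v_j)$ be killed by all of them. For each $k$, the polynomial $\sum_j t_{-j-k} v_j (y/a)^j$ in $y$ has degree less than $\delta$ and has $\delta$ distinct roots. So $t_{-j-k} v_j = 0$ for all $j,k$. For fixed $j$, one of the $t_{-j-k}$ is non zero, whence $v_j = 0$.

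For each $(\delta,\gamma)$, choose any $\delta$ points $\xi$ with independent rows. If no $t_n$ vanishes, those with $k=0$ will do. Number the corresponding $D_{\delta,\xi}$ by the $\delta$ indices of degree $(\delta,\gamma)$. This defines a family $(D_i)_{i \in I}$ in $\st$.

\begin{thm}\label{thm:free}
The alien derivations $(D_i)_{i \in I}$ generate $\st$ freely. In particular, proposition \ref{prop:lie} applies to them. Moreover, two modules with the same $A_0$ are isomorphic by a matrix $1 + (\text{positive levels})$ if and only if they have the same alien derivations.
\end{thm}
\Pr
Fix $A_0$ and let $X$ vary in $\mathcal W$. By (\ref{eq:rec}), the parts $S_k$ and $P_k$ of level $k$ depend only on $X_1,\dots,X_k$. Up to terms depending only on $X_1,\dots,X_{\delta-1}$, we have $E_\delta = X_\delta$ and $LS_\delta = S_\delta - P_\delta$. The matrix $P_\delta$ is constant in $c$, so it contributes no residue. Hence
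$$
D_{\delta,\xi} = \rho_\xi(X_\delta) + (\text{a function of } X_1,\dots,X_{\delta-1}).
$$
For $\xi^\delta = q^k/\lambda_0$, lemma \ref{lem:res} gives
$$
\rho_\xi(X_\delta) = \frac{1}{\delta}\, g(L)\, (L/a)^k \sum_{j=0}^{\delta-1} t_{-j-k}\, (L/a)^j \, X_{\delta,q^j\lambda_0} .
$$
For the $\delta$ chosen points $\xi$, this is a square linear system with coefficients in $\C[[\nu]]$. At $\nu=0$ its rows are non zero multiples of the rows (\ref{eq:rows}), so it is invertible. Solving level by level, we conclude:
\begin{center}
\emph{for fixed $A_0$, the map $(X_i) \mapsto (D_i)$ is a bijection\\ of the set of families of endomorphisms of the prescribed degrees.}
\end{center}
So the functor $A \mapsto (V,N,(D_i(A)))$ is essentially surjective. It is faithful because $\omega$ is.

To prove that it is full, let $\phi : V \to V'$ be graded and commute with $N$ and the $D_i$. Then $\psi = \left(\begin{smallmatrix} 1 & 0 \\ \phi & 1 \end{smallmatrix}\right)$ commutes with $N$ and the $D_i$ of $A \oplus A'$. Consider the normal form with the same pure part as $A \oplus A'$ and with coefficients $\psi X_i \psi^{-1}$. By theorem \ref{thm:model}, $\psi$ defines an isomorphism from $A \oplus A'$ to it. By naturality, its alien derivations are $\psi D_i \psi^{-1} = D_i$. The bijection above now gives $\psi X_i \psi^{-1} = X_i$. So $\phi$ commutes with the $X_i$, and it comes from a morphism by theorem \ref{thm:model}.

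The last assertion follows from the same bijection in one direction, and from naturality in the other.
\eop

\subsection{One level and the $q$-Borel transform}\label{sec:onelevel}

Take two slopes $\mu$ and $\mu+\delta$, and write $C_\mu$, $C_{\mu+\delta}$ for the two diagonal parts of $C$. As in \cite{RS1}, consider
$$
M = \begin{pmatrix} z^\mu C_\mu & z^\mu U C_{\mu+\delta} \\ 0 & z^{\mu+\delta} C_{\mu+\delta} \end{pmatrix},
\qquad U = \sum_{n=0}^{\delta-1} U_n z^n .
$$
Here $E = 1 + \Lambda^{-1}U$. By lemma \ref{lem:shift}(ii) with $d_0=0$, the polynomials $U$ parametrize the analytic classes within the formal class. The equation $z^\delta \sigma F - \Lambda F = U$ has a convergent solution only for $U=0$. The $q$-Borel transform of $U$, evaluated at an operator $L$, is
$$
\B U(L) = \sum_n t_{-n} L^n U_n .
$$
On the block with eigenvalues $\alpha,\beta$, each solution of $\xi^\delta = \alpha/\beta$ gives a $\delta$-th root $L = \xi e^{\nu/\delta}$ of $\Lambda$. If $L$ is one of these roots, the others are the $jL$ with $j^\delta=1$.

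\begin{thm}\label{thm:onelevel}
(i) On this block, for $\xi^\delta = \alpha/\beta$,
$$
\Der^{(\delta)}_\xi(M) = \frac{1}{\delta}\, g(L)\, \Lambda^{-1}\, \B U(L).
$$
Here $g(L) = \theta(a/L)^{-\delta}$ unless $\ov\xi = \ov{-a}$. Thus an explicit automorphism carries the $q$-Borel invariants to these alien derivations.

(ii) The family $(\B U(jL))_{j^\delta=1}$ is a complete set of invariants if and only if no $t_n$ vanishes.
\end{thm}
\Pr
(i) Up to a constant, $LS$ is the level $\delta$ part of $S(M)$. By (\ref{eq:rec}), $\Der^{(\delta)}_\xi(M) = \rho_\xi(\Lambda^{-1}U)$. On the block, $U_n z^n$ has type $(\delta,q^n\xi^{-\delta})$, so lemma \ref{lem:res} gives the formula.

(ii) The map $U \mapsto (\B U(jL))_j$ is $(U_n) \mapsto (t_{-n} L^n U_n)$ followed by the discrete Fourier transform of order $\delta$. It is bijective if $t_0,\dots,t_{1-\delta}$ are all non zero, and it has a kernel otherwise.
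\eop

The condition in (ii) is used tacitly in \cite{RS1}, in the estimate of the $t_n$. It holds for all $q$ outside a countable set, but $t_0$ vanishes for $\delta=3$ and some real $q<-1$ \cite{SZ}. For such a $q$, a non zero constant $U$ gives a non split module with $\B U=0$. Theorem \ref{thm:free} is not affected, since it may choose among all $\delta^2$ directions.

\section{Conclusion}

The Stokes Lie algebra has two systems of free generators, related by a triangular substitution. The $X_i$ are read off the normal form, and for them freeness is immediate. They depend on the annuli chosen in the definition of $I$. The $D_i$ carry the analytic meaning, as singularities of the summation process. Two questions remain. \\
1. We only used the linear part of the substitution. Is there a closed formula for its higher terms? \\
2. Can the same normal form, after ramification, shorten the treatment of rational slopes in \cite{Sa20}?

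\end{document}
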